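\documentclass[10pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A short proof of multiplicity for a weakly coupled purely critical elliptic system in symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clapp and Faya showed that the critical system
\begin{equation*}
\begin{cases}
-\Delta u=\mu_{1}|u|^{2^{*}-2}u+\lambda\alpha |u|^{\alpha-2}|v|^{\beta}u & \text{in }\Omega,\\
-\Delta v=\mu_{2}|v|^{2^{*}-2}v+\lambda\beta |u|^{\alpha}|v|^{\beta-2}v & \text{in }\Omega,\\
u=v=0 & \text{on }\partial\Omega,
\end{cases}
\end{equation*}
has any prescribed number of fully nontrivial solutions if the bounded domain $\Omega\subset\mathbb{R}^N$ has a symmetry group whose orbits are large enough. We give a short proof which needs no blow-up analysis, no Brezis--Lieb splitting and no Nehari manifold.

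We also clarify the least energy assertion of their theorem. Among fully nontrivial solutions it holds unless $\lambda>0$, $N=3$ and $\alpha,\beta\geq2$, and an example shows that it can fail in that case.
\end{abstract}

\section{Introduction}

This paper is about the system
\begin{equation} \label{eq:system}
\begin{cases}
-\Delta u=\mu_{1}|u|^{p-2}u+\lambda\alpha |u|^{\alpha-2}|v|^{\beta}u,\\
-\Delta v=\mu_{2}|v|^{p-2}v+\lambda\beta |u|^{\alpha}|v|^{\beta-2}v,\\
u,v\in D^{1,2}_0(\Omega),
\end{cases}
\end{equation}
in a bounded domain $\Omega\subset\mathbb{R}^N$, $N\geq3$. Here $p:=2^*=\frac{2N}{N-2}$, $\mu_1,\mu_2>0$, $\alpha,\beta>1$ and $\alpha+\beta=p$. One speaks of a \emph{cooperative} system when $\lambda>0$ and of a \emph{competitive} one when $\lambda<0$.

A solution is \emph{fully nontrivial} if neither component is zero, \emph{positive} if both are nonnegative, and \emph{synchronized} if both are multiples of one function. Two solutions are \emph{equivalent} if they differ only by the signs or the order of their components. So an equivalence class has at most eight elements.

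For $\lambda=0$ and $\mu_1=\mu_2=1$ we have two copies of the problem
\begin{equation} \label{eq:scalar}
-\Delta w=|w|^{p-2}w,\qquad w\in D_0^{1,2}(\Omega).
\end{equation}
Its solvability depends on the shape of $\Omega$ \cite{bc}, and symmetries with large orbits produce many solutions \cite{cf0}. For competitive systems, solutions in domains with small holes were constructed in \cite{ps,ggz}. Symmetric domains were treated by Clapp and Faya \cite{cf}, and our purpose is to give a simple proof of their main result, \cite[Theorem 1.2]{cf}. We keep their hypothesis:
\begin{itemize}
\item[$(A)$] The function $h(r):=\mu_1r^{p-2}+\lambda\alpha r^{\alpha-2}-\lambda\beta r^\alpha-\mu_2$ has a zero in $(0,\infty)$ whenever $\lambda>0$ and either $N\in\{3,4\}$, or $N=5$ and $\alpha\notin(\frac43,2)$.
\end{itemize}

Let $\Gamma$ be a closed subgroup of $O(N)$, and let $\Theta$ be a nonempty $\Gamma$-invariant bounded domain in which all $\Gamma$-orbits have positive dimension. We write $\#Gx$ for the cardinality of the orbit of $x$ under a group $G$, $S$ for the best constant in the Sobolev inequality $S|w|_p^2\leq|\nabla w|_2^2$, and $\mu_0:=\max\{\mu_1,\mu_2\}$.

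\begin{theorem} \label{thm:main}
For every $n\in\mathbb{N}$ there is a number $\ell_n>0$, determined by $n$, $\Gamma$, $\Theta$ and $\mu_1/\mu_2$, with the following property. Let $G$ be a closed subgroup of $\Gamma$ and $\Omega\supset\Theta$ a $G$-invariant bounded domain with
$$\min_{x\in\overline\Omega}\#Gx>\ell_n.$$
Let $\lambda\neq0$ and assume $(A)$. Then \eqref{eq:system} has $n$ nonequivalent fully nontrivial $G$-invariant solutions $(u_1,v_1),\ldots,(u_n,v_n)$ such that $(u_1,v_1)$ is positive and
\begin{equation} \label{eq:bound}
\int_\Omega(|\nabla u_j|^2+|\nabla v_j|^2)\leq\ell_n\,\mu_0^{\frac{2-N}{2}}S^{\frac N2},\qquad j=1,\ldots,n.
\end{equation}
They are synchronized if $\lambda>0$. The solution $(u_1,v_1)$ has least energy among all fully nontrivial $G$-invariant solutions, except possibly when
\begin{equation} \label{eq:exception}
\lambda>0,\qquad N=3\qquad\text{and}\qquad\alpha,\beta\geq2.
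\end{equation}
In that case it has least energy among those which are synchronized.
\end{theorem}

The estimate \eqref{eq:bound} implies the one in \cite{cf}, which has $1+\min_{\overline\Omega}\#Gx$ in place of $\ell_n$. The constant $\ell_n$ constructed there also depends on the fixed coefficients $\mu_1,\mu_2$. We need no smoothness of the domains.

The last assertion requires a comment. In \cite{cf} the first solution is said to have least energy among all $G$-invariant solutions. This has to be read as a comparison with the fully nontrivial ones, since the zero solution, for instance, has lower energy. That is what is proved in \cite{cf} for $\lambda<0$. For $\lambda>0$ the solutions in \cite{cf} are built from those of \eqref{eq:scalar}, and are not compared with nonsynchronized solutions. We supply this comparison outside the range \eqref{eq:exception}. Inside that range the assertion is false in general.

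\begin{proposition} \label{prop:example}
Let $N=3$, $\alpha=\beta=3$, $\lambda=\frac56$ and $\mu_2=1$. Then $(A)$ holds, and there is an annulus $\Omega$ in which, for all small $\mu_1>0$, some fully nontrivial radial solution of \eqref{eq:system} has lower energy than every positive fully nontrivial radial solution.
\end{proposition}

Here $G=\Gamma=O(3)$ and $\Theta=\Omega$, so the condition on the orbits holds for any choice of $\ell_n$.

The proof in \cite{cf} rests on a decomposition of symmetric Palais--Smale sequences into orbits of bubbles. This involves a rescaling argument, a selection lemma for orbits, a nonexistence theorem in half-spaces, and Brezis--Lieb identities for the coupling term and its derivative. It also draws on the study of a Nehari manifold of codimension two in \cite{cp} and, for $\lambda>0$, on the main theorem of \cite{cf0}. Clapp and Szulkin \cite{cs} later simplified the variational setting for competitive systems. They use a functional on an open subset of a product of spheres which blows up at the boundary of that subset. Their applications do not include the present problem.

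Our proof uses only the Sobolev and Rellich theorems, symmetric criticality and the Ljusternik--Schnirelmann theorem. It has three steps.
\begin{itemize}
\item For $\lambda\leq0$, minimizing over one real variable gives a bounded functional on the \emph{whole} product of two spheres. Its critical points at positive levels correspond to the fully nontrivial solutions.
\item For $\lambda\leq0$, the coupling term in each equation is monotone in the unknown of that equation, so it can be dropped from the compactness argument. What remains is a Sobolev inequality for a single invariant function.
\item The case $\lambda=0$ yields solutions of \eqref{eq:scalar}, and hence of the cooperative system.
\end{itemize}

Several ingredients are borrowed. Our functional is the reciprocal of a quotient that Mandel \cite{m} used to find least energy solutions of subcritical systems. The product of spheres and the way we differentiate the functional come from \cite{cs}. Lemma \ref{lem:sobolev} is a form of an inequality of Hebey and Vaugon \cite{hv}, which we prove by a localization in the style of Aubin \cite{a}. Exploiting the sign of $\lambda$ one equation at a time is common for competitive systems; see \cite{cz,cs}. The test functions with disjoint supports and the synchronized ansatz are as in \cite{cf}. The reduction of an energy comparison to algebraic inequalities follows Sirakov \cite{si} and Chen and Zou \cite{cz}.

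Section \ref{sec:setting} introduces the functional and Section \ref{sec:compactness} contains the compactness argument. Theorem \ref{thm:main} is proved for $\lambda<0$ in Section \ref{sec:competitive} and for $\lambda>0$ in Section \ref{sec:cooperative}. The Appendix, on which the theorem does not depend, proves Proposition \ref{prop:example}.

\section{The variational setting} \label{sec:setting}

From now on $G$ is a closed subgroup of $\Gamma$, $\Omega\supset\Theta$ is a $G$-invariant bounded domain, and
$$\ell:=\min_{x\in\overline\Omega}\#Gx\in\mathbb{N}\cup\{\infty\}.$$
Let $H$ be the space of $G$-invariant functions in $D_0^{1,2}(\Omega)$, with norm $\|w\|:=|\nabla w|_2$, and let $\mathscr{D}:=H\times H$ with $\|(u,v)\|^2:=\|u\|^2+\|v\|^2$. The functionals
$$F(u,v):=\int_\Omega\left(\mu_1|u|^p+\mu_2|v|^p+p\lambda|u|^\alpha|v|^\beta\right),\qquad E:=\tfrac12\|\cdot\|^2-\tfrac1pF$$
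are of class $\mathcal{C}^1$ on $\mathscr{D}$, and $F'$ is bounded on bounded sets. By the principle of symmetric criticality \cite[Theorem 1.28]{w}, the critical points of $E$ on $\mathscr{D}$ are the $G$-invariant solutions of \eqref{eq:system}. The energy of a solution is $E(u,v)=\frac1N\|(u,v)\|^2$. We shall often use that $\frac{2}{p-2}=\frac{N-2}{2}$ and $\frac{p}{p-2}=\frac N2$.

For $\tau\in[0,1]$ we always write $s:=\sqrt\tau$ and $t:=\sqrt{1-\tau}$. Given real numbers $a,b,c$, set
$$\phi(\tau):=as^p+bt^p+pc\,s^\alpha t^\beta$$
and, for $\tau\in(0,1)$,
$$A(\tau):=s^{p-2}\left[a+\alpha c\,(t/s)^\beta\right],\qquad B(\tau):=t^{p-2}\left[b+\beta c\,(s/t)^\alpha\right].$$
Then
\begin{equation} \label{eq:AB}
\phi=\tau A+(1-\tau)B\qquad\text{and}\qquad\phi'=\tfrac p2(A-B).
\end{equation}
In particular, $A=B=\phi$ at every critical point of $\phi$ in $(0,1)$.

\begin{lemma} \label{lem:phi}
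Let $a,b>0\geq c$. Then the minimum of $\phi$ is not attained at $0$ or $1$. If $\tau_0\in(0,1)$ is a critical point with $\phi(\tau_0)>0$, it is the unique minimum point.
\end{lemma}

\begin{proof}
We have $\phi\leq as^p+bt^p$, with equality at the endpoints. The right-hand side has negative derivative at $\tau=0$ and positive derivative at $\tau=1$. This gives the first claim.

The bracket in $A$ is nondecreasing in $\tau$, the bracket in $B$ is nonincreasing, and both are positive at $\tau_0$. Hence $A(\tau)>A(\tau_0)=B(\tau_0)>B(\tau)$ for $\tau>\tau_0$, and the inequalities are reversed for $\tau<\tau_0$. So $\phi'$ has the sign of $\tau-\tau_0$.
\end{proof}

In the rest of this section $\lambda\leq0$. For $z=(u,v)\in\mathscr{D}$, the function $\phi_z(\tau):=F(su,tv)$ has the above form with
$$a=\mu_1|u|_p^p,\qquad b=\mu_2|v|_p^p,\qquad c=\lambda\int_\Omega|u|^\alpha|v|^\beta\leq0.$$
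We define
$$Q(z):=\min_{\tau\in[0,1]}\phi_z(\tau),\qquad\mathcal{T}:=\{(u,v)\in\mathscr{D}:\|u\|=\|v\|=1\}.$$
Like $F$, the functional $Q$ is Lipschitz continuous on bounded sets and satisfies $Q(u,v)=Q(|u|,|v|)$. If $Q(z)>0$, then $a,b>0$, so Lemma \ref{lem:phi} shows that the minimum is attained at a unique point $\tau_z\in(0,1)$. If in addition $z\in\mathcal{T}$, we set
$$\widehat z:=(\sigma_1u,\sigma_2v),\qquad\text{where }(\sigma_1,\sigma_2):=Q(z)^{-\frac1{p-2}}\left(\sqrt{\tau_z},\sqrt{1-\tau_z}\right).$$
At $\tau_z$ we have $Q(z)=A\leq as^{p-2}$ and $Q(z)=B\leq bt^{p-2}$. Therefore
\begin{equation} \label{eq:sigma}
\|\widehat z\|^2=\sigma_1^2+\sigma_2^2=Q(z)^{\frac{2-N}2},\qquad\sigma_1^2\geq\mu_1^{\frac{2-N}2}|u|_p^{-N},\qquad\sigma_2^2\geq\mu_2^{\frac{2-N}2}|v|_p^{-N},
\end{equation}
with equalities if $c=0$. By Sobolev's inequality, $\sigma_1$ and $\sigma_2$ are bounded away from zero, uniformly in $z$.

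\begin{proposition} \label{prop:Q}
Let $\lambda\leq0$.
\begin{itemize}
\item[(a)] $Q$ is of class $\mathcal{C}^1$ on $\{Q>0\}$. At $z\in\mathcal{T}\cap\{Q>0\}$ its gradient along $\mathcal{T}$ is
$$\nabla_{\mathcal{T}}Q(z)=-p\,Q(z)^{\frac N2}\left(\sigma_1\nabla_uE(\widehat z),\,\sigma_2\nabla_vE(\widehat z)\right).$$
\item[(b)] The map $z\mapsto\widehat z$ is a bijection from the critical points of $Q|_{\mathcal{T}}$ in $\{Q>0\}$ onto the fully nontrivial $G$-invariant solutions of \eqref{eq:system}.
\end{itemize}
\end{proposition}

\begin{proof}
For $z=(u,v)\in\mathcal{T}$, $\tau\in(0,1)$ and $\rho>0$, a direct computation gives
\begin{equation} \label{eq:normal}
\begin{aligned}
\partial_uE(\rho su,\rho tv)u&=\rho s\left(1-\rho^{p-2}A(\tau)\right),\\
\partial_vE(\rho su,\rho tv)v&=\rho t\left(1-\rho^{p-2}B(\tau)\right).
\end{aligned}
\end{equation}

(a) Being the unique minimum point in a compact interval, $\tau_z$ depends continuously on $z\in\{Q>0\}$. For $z'=z+(\varphi,\psi)$ close to $z$,
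$$\phi_{z'}(\tau_{z'})-\phi_z(\tau_{z'})\leq Q(z')-Q(z)\leq\phi_{z'}(\tau_z)-\phi_z(\tau_z).$$
By the mean value theorem, both ends equal $F'(su,tv)(s\varphi,t\psi)+o(\|z'-z\|)$, with $s,t$ taken at $\tau_z$. So $Q$ is of class $\mathcal{C}^1$. If $z\in\mathcal{T}$ and $(\varphi,\psi)$ is tangent to $\mathcal{T}$, that is, $\varphi\perp u$ and $\psi\perp v$, then by homogeneity
$$Q'(z)(\varphi,\psi)=Q(z)^{\frac N2}F'(\widehat z)(\sigma_1\varphi,\sigma_2\psi)=-p\,Q(z)^{\frac N2}E'(\widehat z)(\sigma_1\varphi,\sigma_2\psi).$$
Moreover, \eqref{eq:normal} with $\tau=\tau_z$ and $\rho^{2-p}=Q(z)$ gives $\nabla_uE(\widehat z)\perp u$ and $\nabla_vE(\widehat z)\perp v$. The formula follows.

(b) By (a), $z$ is critical if and only if $\widehat z$ is a solution. The map is injective because $z$ is recovered by normalizing the components of $\widehat z$. Finally, write a fully nontrivial solution as $(\rho su,\rho tv)$ with $z=(u,v)\in\mathcal{T}$, $\rho>0$ and $\tau\in(0,1)$. By \eqref{eq:normal}, $A(\tau)=B(\tau)=\rho^{2-p}>0$. Lemma \ref{lem:phi} gives $Q(z)=\rho^{2-p}$ and $\tau=\tau_z$, so the solution is $\widehat z$.
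\end{proof}

\section{Symmetries and compactness} \label{sec:compactness}

The size of the orbits enters the proof only through the next lemma.

\begin{lemma} \label{lem:sobolev}
Let $m\leq\ell$ be a positive integer. There exists $C>0$ such that
$$m^{\frac2N}S\,|w|_p^2\leq\|w\|^2+C|w|_2^2\qquad\text{for all }w\in H.$$
\end{lemma}

\begin{proof}
Each point of $\overline\Omega$ is the center of an open ball which has $m$ pairwise disjoint images under $G$. Cover $\overline\Omega$ by finitely many such balls $B_i$. Then $\int_{B_i\cap\Omega}|w|^p\leq\frac1m|w|_p^p$ for every $w\in H$. Choose $\chi_i\in\mathcal{C}^\infty(\overline\Omega)$, vanishing outside $B_i$, with $\sum_i\chi_i^2=1$. By the inequalities of H\"older and Sobolev,
$$|w|_p^p=\sum_i\int_{B_i\cap\Omega}|w|^{p-2}(\chi_iw)^2\leq m^{-\frac2N}|w|_p^{p-2}\,S^{-1}\sum_i\|\chi_iw\|^2.$$
Since $\sum_i\chi_i\nabla\chi_i=0$, the last sum equals $\|w\|^2+\int_\Omega w^2\sum_i|\nabla\chi_i|^2$.
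\end{proof}

\begin{proposition} \label{prop:PS}
Let $\lambda\leq0$. Every sequence $((u_k,v_k))$ in $\mathscr{D}$ with
$$\nabla E(u_k,v_k)\to0\qquad\text{and}\qquad\limsup_{k\to\infty}\|(u_k,v_k)\|^2<\ell\,\mu_0^{\frac{2-N}2}S^{\frac N2}$$
has a convergent subsequence.
\end{proposition}

\begin{proof}
Fix a positive integer $m\leq\ell$ such that the strict inequality still holds with $m$ in place of $\ell$. Along a subsequence, $(u_k,v_k)\to(u,v)$ weakly in $\mathscr{D}$, in $L^2$ and a.e., and $w_k:=u_k-u$ satisfies
\begin{equation} \label{eq:gamma}
\gamma:=\lim_{k\to\infty}\|w_k\|^2=\lim_{k\to\infty}\|u_k\|^2-\|u\|^2<m\,\mu_1^{\frac{2-N}2}S^{\frac N2}.
\end{equation}
The mean value theorem and the monotonicity of $r\mapsto|r|^{\alpha-2}r$ give, respectively,
\begin{align*}
|u_k|^{p-2}u_kw_k&\leq(|w_k|+|u|)^{p-1}|w_k|\leq|w_k|^p+C|u||w_k|^{p-1}+C|u|^{p-1}|w_k|,\\
\lambda|v_k|^\beta|u_k|^{\alpha-2}u_kw_k&\leq\lambda|v_k|^\beta|u|^{\alpha-2}uw_k\leq|\lambda||u|^{\alpha-1}|v_k|^\beta|w_k|.
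\end{align*}
Apart from $|w_k|^p$, each term on the far right has the form $|u|^\theta g_k$, where $0<\theta<p$, $g_k\to0$ a.e., and $(g_k)$ is bounded in $L^{p/(p-\theta)}$. Thus $g_k\rightharpoonup0$ weakly in that space and, as $|u|^\theta\in L^{p/\theta}$, the integrals of these terms tend to zero. So $\partial_uE(u_k,v_k)w_k\to0$ yields
$$\|w_k\|^2=\int_\Omega\nabla u_k\cdot\nabla w_k+o(1)\leq\mu_1|w_k|_p^p+o(1).$$
By Lemma \ref{lem:sobolev}, $\gamma\leq\mu_1(m^{2/N}S)^{-p/2}\gamma^{p/2}$. If $\gamma>0$, this says that $\gamma\geq m\mu_1^{(2-N)/2}S^{N/2}$, contrary to \eqref{eq:gamma}. Hence $u_k\to u$ in $H$. The same argument applies to $(v_k)$.
\end{proof}

\section{Competitive systems} \label{sec:competitive}

We use the Ljusternik--Schnirelmann theorem in the following standard form; see \cite[Theorem 3.1 and Corollary 4.1]{sz}.

\begin{theorem} \label{thm:LS}
Let $\mathcal{M}=-\mathcal{M}$ be a closed smooth submanifold of a Hilbert space with $0\notin\mathcal{M}$, and let $\Phi\in\mathcal{C}^1(\mathcal{M},\mathbb{R})$ be even and bounded below. Suppose that $\Phi$ satisfies the Palais--Smale condition at every level $\leq c_0$, and that there is an odd continuous map $\mathbb{S}^{\nu-1}\to\{\Phi\leq c_0\}$. Then $\Phi$ attains its infimum and has at least $\nu$ pairs of critical points in $\{\Phi\leq c_0\}$.
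\end{theorem}

Given $n$, set $\nu:=4n^2$ and choose points $x_1,\ldots,x_{2\nu}\in\Theta$ with distinct norms. For small $\delta>0$ the functions $(\delta-\mathrm{dist}(\,\cdot\,,\Gamma x_i))^+$ are $\Gamma$-invariant and have disjoint compact supports in $\Theta$. Normalizing them, we get orthonormal functions $e_1,\ldots,e_{2\nu}\in H$ which do not depend on $G$ or $\Omega$. Define
\begin{gather*}
d:=\max\left\{|w|_p^{-N}:w\in\mathrm{span}\{e_1,\ldots,e_{2\nu}\},\ \|w\|=1\right\},\\
\kappa:=\mu_1^{\frac{2-N}2}+\mu_2^{\frac{2-N}2},\qquad\qquad\ell_n:=2\kappa d\,\mu_0^{\frac{N-2}2}S^{-\frac N2}.
\end{gather*}
The right-hand side of \eqref{eq:bound} is then $2\kappa d$. The next statement includes $\lambda=0$, which will be needed in Section \ref{sec:cooperative}.

\begin{proposition} \label{prop:many}
Let $\lambda\leq0$ and $\kappa d<\ell\,\mu_0^{(2-N)/2}S^{N/2}$. Then \eqref{eq:system} has at least $8n^2$ fully nontrivial $G$-invariant solutions with $\|(u,v)\|^2\leq\kappa d$. One of them is $\widehat z_1$, where $z_1$ maximizes $Q$ on $\mathcal{T}$ and has nonnegative components.
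\end{proposition}

\begin{proof}
Let $\Phi:=-(Q^+)^2$ on $\mathcal{T}$. This function is even and bounded. It is of class $\mathcal{C}^1$, because $Q$ is Lipschitz continuous, and is $\mathcal{C}^1$ where it is positive. Define $q>0$ by $q^{(2-N)/2}=\kappa d$. We apply Theorem \ref{thm:LS} with $c_0=-q^2$, so that $\{\Phi\leq c_0\}=\{Q\geq q\}$.

Consider the odd continuous map
$$\mathbb{S}^{\nu-1}\to\mathcal{T},\qquad\xi\mapsto\Big(\sum_{i=1}^\nu\xi_ie_i,\ \sum_{i=1}^\nu\xi_ie_{\nu+i}\Big).$$
On its image the coupling term vanishes. Hence $Q>0$ there, and the equality case of \eqref{eq:sigma} gives $Q^{(2-N)/2}\leq\kappa d$, that is, $Q\geq q$.

Let $(z_k)$ be a Palais--Smale sequence for $\Phi$ at a level $\leq-q^2$. Then $\lim Q(z_k)\geq q$ and $\nabla_{\mathcal{T}}Q(z_k)\to0$. By \eqref{eq:sigma}, $\lim\|\widehat z_k\|^2\leq\kappa d$. Since $\sigma_1,\sigma_2$ stay away from zero, Proposition \ref{prop:Q}(a) gives $\nabla E(\widehat z_k)\to0$. By Proposition \ref{prop:PS}, a subsequence of $(\widehat z_k)$ converges, and both components of the limit are nonzero. Normalizing the components, we see that the corresponding subsequence of $(z_k)$ converges.

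Thus $Q|_{\mathcal{T}}$ has a maximum point $(u,v)$ and at least $2\nu=8n^2$ critical points in $\{Q\geq q\}$. The point $z_1:=(|u|,|v|)$ is also a maximum point. Proposition \ref{prop:Q}(b) and \eqref{eq:sigma} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $\lambda<0$]
Since $\ell>\ell_n$, Proposition \ref{prop:many} applies. Its solutions satisfy \eqref{eq:bound} and lie in at least $n^2\geq n$ equivalence classes. The solution $(u_1,v_1):=\widehat z_1$ is positive. Every fully nontrivial $G$-invariant solution has the form $\widehat z$ with $z\in\mathcal{T}$, and
$$\|\widehat z\|^2=Q(z)^{\frac{2-N}2}\geq Q(z_1)^{\frac{2-N}2}=\|\widehat z_1\|^2.$$
So $(u_1,v_1)$ has least energy among them.
\end{proof}

\section{Cooperative systems} \label{sec:cooperative}

We first read off solutions of the single equation. Set $S_G:=\inf\{\|w\|^2:w\in H,\ |w|_p=1\}$.

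\begin{lemma} \label{lem:scalar}
If $\ell>\ell_n$, then \eqref{eq:scalar} has nontrivial, pairwise nonproportional solutions $w_1,\ldots,w_n\in H$ with $\|w_j\|^2\leq2d$, $w_1\geq0$ and $\|w_1\|^2=S_G^{N/2}$.
\end{lemma}

\begin{proof}
Since $\kappa\mu_0^{(N-2)/2}\geq2$, we have $2d<\ell S^{N/2}$. So Proposition \ref{prop:many} applies to the system with coefficients $\lambda=0$, $\mu_1=\mu_2=1$. It gives $8n^2$ elements of $W\times W$, where $W$ is the set of nontrivial solutions $w\in H$ of \eqref{eq:scalar} with $\|w\|^2\leq2d$. Hence $\#W\geq2n$. Proportional elements of $W$ agree up to sign, so $W$ meets at least $n$ lines through the origin.

For this system $Q(u,v)^{(2-N)/2}=|u|_p^{-N}+|v|_p^{-N}$ on $\mathcal{T}$, by \eqref{eq:sigma}. So the maximum point $z_1=(u,v)$ satisfies $|u|_p^{-2}=S_G$, and we take $w_1$ to be the first component of $\widehat z_1$.
\end{proof}

Now let $\lambda>0$, assume $(A)$, and take $\phi,A,B$ as in Section \ref{sec:setting} with $(a,b,c)=(\mu_1,\mu_2,\lambda)$. Then $A-B=t^{p-2}h(s/t)$, so the set $Z$ of critical points of $\phi$ in $(0,1)$ corresponds to the set of zeros of $h$.

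This set is nonempty. Indeed, in the cases where $(A)$ does not provide a zero we have $\alpha,\beta<2$, and then $h(0^+)=\infty$ and $h(\infty)=-\infty$. Since $h$ is a linear combination of powers of $r$, Rolle's theorem shows that either $Z$ is finite or $\phi$ is constant. So we may define
$$M:=\max_Z\phi>0.$$
The following lemma is needed only for the least energy assertion.

\begin{lemma} \label{lem:algebraic}
Unless \eqref{eq:exception} holds, $\min\{A,B\}\leq M$ on $(0,1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:AB}, $\min\{A,B\}\leq\phi$, so it suffices to consider a point $\tau$ with $\phi(\tau)>M$. Then $\tau\notin Z$ and, exchanging the two equations if necessary, we may assume $\phi'(\tau)<0$. No point of $Z$ lies to the left of $\tau$, since $\phi$ would exceed $M$ at the nearest one. Hence $\tau<\tau_0:=\min Z$ and $\phi'<0$ on $(0,\tau_0)$.

This has two consequences. First, $\phi''(\tau_0)\geq0$, and differentiating $A=\phi+\frac2p(1-\tau)\phi'$ gives $A'(\tau_0)\geq0$. Second, $A<B$ near $0$, so $A$ is bounded there, which forces $\alpha\geq2$. Then $\beta\leq2$: for $N\geq4$ because $\alpha+\beta\leq4$, and for $N=3$ because \eqref{eq:exception} fails. Therefore the function
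$$2s^{2-\alpha}t^{2-\beta}A'=(p-2)\mu_1(t/s)^{2-\beta}+\lambda\alpha(\alpha-2)(t/s)^2-\lambda\alpha\beta$$
is nonincreasing on $(0,1)$. It follows that $A'\geq0$ on $(0,\tau_0]$, and $A(\tau)\leq A(\tau_0)=\phi(\tau_0)\leq M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $\lambda>0$]
Take $\tau_*\in Z$ with $\phi(\tau_*)=M$ and set $(\sigma_1,\sigma_2):=M^{-1/(p-2)}(\sqrt{\tau_*},\sqrt{1-\tau_*})$. The identities $A(\tau_*)=B(\tau_*)=M$ read
$$\mu_1\sigma_1^{p-2}+\lambda\alpha\sigma_1^{\alpha-2}\sigma_2^\beta=1=\mu_2\sigma_2^{p-2}+\lambda\beta\sigma_1^\alpha\sigma_2^{\beta-2}.$$
So, with $w_j$ as in Lemma \ref{lem:scalar}, the pairs $(u_j,v_j):=(\sigma_1w_j,\sigma_2w_j)$ solve \eqref{eq:system}. They are fully nontrivial and nonequivalent, and the first is positive. As $\mu_i\sigma_i^{p-2}\leq1$, we have $\sigma_1^2+\sigma_2^2\leq\kappa$. Hence $\|(u_j,v_j)\|^2\leq2\kappa d$, which is \eqref{eq:bound}.

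Let $(u,v)$ be any fully nontrivial $G$-invariant solution, and write $(|u|_p,|v|_p)=\rho(s,t)$ with $\rho>0$, $\tau\in(0,1)$. Testing the equations with $u$ and $v$ and using H\"older's inequality, we get
\begin{equation} \label{eq:holder}
S_G\rho^2s^2\leq\|u\|^2\leq\rho^ps^2A(\tau),\qquad S_G\rho^2t^2\leq\|v\|^2\leq\rho^pt^2B(\tau).
\end{equation}
If $\min\{A(\tau),B(\tau)\}\leq M$, then $\rho^{p-2}\geq S_G/M$, and so
$$\|(u,v)\|^2\geq S_G\rho^2\geq M^{\frac{2-N}2}S_G^{\frac N2}=\|(u_1,v_1)\|^2.$$
By Lemma \ref{lem:algebraic}, this condition holds outside the range \eqref{eq:exception}. It also holds whenever $(u,v)$ is synchronized. In that case the upper bounds in \eqref{eq:holder} are equalities and $\|u\|/s=\|v\|/t$, so $\tau\in Z$ and $A(\tau)=\phi(\tau)\leq M$.
\end{proof}

\appendix

\section{Appendix. An example in dimension three}

\begin{proof}[Proof of Proposition \ref{prop:example}]
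Write $\varepsilon:=\mu_1$. The function $h(r)=\varepsilon r^4+\frac52(r-r^3)-1$ changes sign, so $(A)$ holds. Let $\Omega:=\{1<|x|<\mathrm{e}^{\delta\pi}\}$, with $\delta>0$ to be chosen. The substitution
$$(u,v)(x)=(\delta|x|)^{-1/2}(U,V)(\delta^{-1}\log|x|)$$
turns the radial solutions of \eqref{eq:system} into the solutions $U,V\in H_0^1(0,\pi)$ of
\begin{equation} \label{eq:ode}
-U''+\tfrac{\delta^2}4U=\varepsilon U^5+\tfrac52|U||V|^3U,\qquad-V''+\tfrac{\delta^2}4V=V^5+\tfrac52|U|^3|V|V.
\end{equation}
The energy of a solution is a fixed multiple of $\|(U,V)\|_\delta^2:=\|U\|_\delta^2+\|V\|_\delta^2$, where $\|U\|_\delta^2:=\int_0^\pi(|U'|^2+\frac{\delta^2}4U^2)$.

\emph{Positive solutions have large energy.} Let $U,V\geq0$ solve \eqref{eq:ode}, with $U\neq0$. The minimum of $1+\frac52(r^3-r)$ on $[0,\infty)$ is $1-\frac5{3\sqrt3}>0$. So this cubic is at least $\eta r^2$ on $[0,\infty)$ for some $\eta>0$. Testing the first equation with $V$ and the second with $U$, and subtracting, we obtain
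$$\varepsilon\int_0^\pi U^5V=\int_0^\pi\left(UV^5+\tfrac52U^4V^2-\tfrac52U^2V^4\right)\geq\eta\int_0^\pi U^3V^3.$$
Therefore
$$\|U\|_\delta^2=\int_0^\pi\left(\varepsilon U^6+\tfrac52U^3V^3\right)\leq\varepsilon\int_0^\pi\left(U^6+\tfrac5{2\eta}U^5V\right)\leq C\varepsilon\|U\|_\delta^2\|(U,V)\|_\delta^4,$$
with $C$ independent of $\varepsilon$. Thus $\|(U,V)\|_\delta^2\geq(C\varepsilon)^{-1/2}$.

\emph{Some fully nontrivial solution has bounded energy.} Let $X$ be the space of pairs in $H_0^1(0,\pi)^2$ with $U$ even and $V$ odd about $\frac\pi2$. Since $H_0^1(0,\pi)$ embeds compactly in $\mathcal{C}[0,\pi]$, the functional
$$P(U,V):=\int_0^\pi\left(\varepsilon U^6+V^6+5|U|^3|V|^3\right)$$
attains its maximum $q$ on the unit sphere of $(X,\|\cdot\|_\delta)$. By symmetric criticality, $q^{-1/4}$ times a maximizer solves \eqref{eq:ode}.

The pair $(2\sin y,\sin2y)\in X$ has $\int_0^\pi|U|^3|V|^3=\frac{256}{63}>4$ and $\int_0^\pi(|U'|^2+|V'|^2)=4\pi$. Since $\pi^5<320$, we have $20/(4\pi)^3>\pi^2/1024$. So we may fix $\delta$ so small that $q>\pi^2/1024$ for every $\varepsilon>0$.

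If $(0,V)\in X$ has norm one, then $V$ vanishes at $0$, $\frac\pi2$ and $\pi$, and $\int_0^{\pi/2}|V'|^2\leq\frac12$. Hence $\max V^2\leq\frac14(\int_0^{\pi/2}|V'|)^2\leq\frac\pi{16}$, and $\int_0^\pi V^2\leq\frac14$ by Poincar\'e's inequality on each half of the interval. This gives $P(0,V)\leq\pi^2/1024<q$. If $(U,0)\in X$ has norm one, then $P(U,0)\leq C\varepsilon<q$ for small $\varepsilon$.

For small $\varepsilon$ the maximizer therefore has two nonzero components. The resulting solution has squared norm $q^{-1/2}<32/\pi$, which is below the bound obtained for positive solutions once $\varepsilon$ is small enough.
\end{proof}

\end{document}
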